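\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GG}{\operatorname{G}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}

\title[Sharp bounds for Finsler billiards]{Sharp Bounds for the Number of Periodic Trajectories of Finsler Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C83, 53C60, 55R80, 58E05}
\keywords{Finsler billiards; periodic trajectories; Katok examples; Morse and Lusternik--Schnirelmann theories; cyclic configuration spaces}

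\begin{document}

\begin{abstract}
Consider the billiard in a strictly convex table of dimension $d\ge3$ with a Finsler metric that need not be reversible. Blagojevi\'c, Harrison, Tabachnikov and Ziegler proved that for a prime $r\ge3$ it has at least $(r-1)(d-2)+1$ trajectories of period $r$, up to cyclic shifts, and left open how far this is from optimal. We show that the exact minimum is $(r-1)(d-2)+2$, in every dimension and for every such prime. For generic tables we prove this lower bound for all periods $r\ge3$, and we find the exact minimum when $r$ is a prime power or $dr$ is odd. Examples with period divisible by four show that for composite periods genericity cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff \cite{Birkhoff} found periodic trajectories of a plane convex billiard by means of their rotation numbers. In higher dimensions one looks instead for critical points of the perimeter of inscribed polygons, and topology supplies lower bounds for their number. We study when such bounds are attained. Throughout, $d\ge3$ and $r\ge3$ are integers.

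\subsection{Euclidean billiards}

Let $N_E(M,r)$ be the number of $r$-periodic trajectories inside a smooth closed strictly convex hypersurface $M\subset\R^d$, up to cyclic shifts and reversal. The approach begun by Babenko \cite{Babenko} has led to the following estimates.
\begin{itemize}
\item \emph{Farber \& Tabachnikov} \cite{FT1,FT2}. If $r$ is odd and $M$ is generic, then $N_E(M,r)\ge(r-1)(d-1)$. If $r$ is odd and $d\ge4$, then $N_E(M,r)\ge\lfloor\log_2(r-1)\rfloor+d-1$ for every $M$.
\item \emph{Farber} \cite{Farber}. If $r$ is prime, then $N_E(M,r)$ is at least $r$ for even $d$, and at least $(r+1)/2$ for odd $d$.
\item \emph{Karasev} \cite{Karasev}. If $r$ is prime, then $N_E(M,r)\ge(r-1)(d-2)+2$.
\end{itemize}
Non-iterated trajectories of prime power period were studied by Mazzucchelli \cite{Mazzucchelli}.

\subsection{Finsler billiards}

Finsler billiards were introduced by Gutkin and Tabachnikov \cite{GT}. We use the setting of \cite{BHTZ}. A \emph{table} is a closed $d$-ball with a smooth, possibly irreversible Finsler metric whose indicatrices are quadratically convex. We require that there is exactly one geodesic in the ball from any point to any other, that it is minimizing, and that the boundary $M$ is quadratically convex with respect to geodesics.

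Let $f$ be the Finsler distance. The $r$-periodic trajectories are the critical points of
\[
\Lambda(x_1,\dots,x_r)=\sum_{j\in\Z_r}f(x_j,x_{j+1})
\quad\text{on}\quad
\GG(M,r)=\{x\in M^r: x_j\ne x_{j+1}\text{ for all }j\in\Z_r\}.
\]
We write $N_F(M,r)$ for the number of their $\Z_r$-orbits; multiple trajectories are counted. As in \cite{BHTZ}, a table is called \emph{generic} if $\Lambda$ is a Morse function. The best bounds known to us, recently applied to symplectic billiards in \cite{ACT}, are these.
\begin{itemize}
\item \emph{Blagojevi\'c, Harrison, Tabachnikov \& Ziegler} \cite[Theorem 1.2]{BHTZ}. If $r$ is prime, then $N_F(M,r)\ge(r-1)(d-2)+1$. If in addition the table is generic, then $N_F(M,r)$ is at least $(r-1)d$ for even $d$, and at least $(r-1)(d-1)$ for odd $d$.
\end{itemize}
A Euclidean trajectory of odd period is counted twice by $N_F$, so Karasev's theorem might suggest that the first bound could be doubled. On the other hand, Katok's irreversible metrics \cite{Katok} have unexpectedly few closed geodesics. Both possibilities are raised in \cite[Remark 1.3]{BHTZ}, which asks for billiard analogues of Katok's examples.

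\begin{problem}
Find the least value of $N_F(M,r)$ among all $d$-dimensional tables, and among the generic ones.
\end{problem}

\subsection{Statement of the results}

Put
\[
\kappa(d,r)=
\begin{cases}
(r-1)d, & d\text{ even},\\
(r-1)(d-1), & d\text{ odd},\ r\text{ odd},\\
(r-1)(d-1)+1, & d\text{ odd},\ r\text{ even}.
\end{cases}
\]

\begin{mtheorem}\label{main}
Let $d\ge3$ and $r\ge3$.
\begin{enumerate}
\item[\rm(A)] If $r$ is prime, the minimum of $N_F(M,r)$ over all $d$-dimensional tables is exactly
\[
(r-1)(d-2)+2.
\]
\item[\rm(B)] For generic $d$-dimensional tables:
\begin{enumerate}
\item[\rm(1)] $N_F(M,r)\ge(r-1)(d-2)+2$ for every $r$;
\item[\rm(2)] if $r$ is a prime power, or if $d$ and $r$ are both odd, the minimum of $N_F(M,r)$ is exactly $\kappa(d,r)$.
\end{enumerate}
\item[\rm(C)] If $4$ divides $r$, there is a $d$-dimensional table with $N_F(M,r)=\kappa(d,r)-\lfloor d/6\rfloor$. This is less than $(r-1)(d-2)+2$ when $d\ge12r$, and also for $(d,r)=(19,4)$.
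\end{enumerate}
\end{mtheorem}

The lower bound in (A) exceeds the one stated in \cite{BHTZ} by one, but it already follows from the category estimates in \cite{BHTZ,Karasev}. The new content of (A) is that this bound is attained. In (B) both the sharpness and the bounds for composite $r$ are new. The proof of (B1) finds trajectories with pairwise different Morse indices. It therefore also gives $N_E(M,r)\ge(r-1)(d-2)+2$ for generic Euclidean tables and even $r$, a case not covered by the results above.

\begin{remark}
Our tables depend on $r$ and carry general Finsler metrics; we claim no sharpness among Euclidean or Minkowski billiards. For composite $r$ we do not determine the minimum over all tables. In the cases not covered by (B2), we show only that the generic minimum lies between $(r-1)(d-2)+2$ and $\kappa(d,r)$.
\end{remark}

The examples start, as Katok's do, from a symmetric metric with a rotating wind. For (A), the wind makes a half-turn during $r$ bounces. This splits the families of periodic trajectories, and we then merge certain trajectories in pairs. Both steps have models in recent counterexamples to the degenerate Arnold conjecture. The use of a Hamiltonian involution is borrowed from \cite{OpenAI}. The merging of two saddles goes back to Takens \cite{Takens}; it was applied to fixed points by Jiao \cite{Jiao}, who also works in a rescaled limit, see further \cite{JY}. The additional difficulty here is that the resulting map must be the billiard map of a convex table. Burago and Ivanov \cite{BI} realize small perturbations, but the merging is not small.

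Sections \ref{sec:tables} and \ref{sec:merge} contain the constructions, and Section \ref{sec:top} the lower bounds for generic tables. The theorem is assembled in Section \ref{sec:proofs}.

\section{From symplectic maps to billiard tables}\label{sec:tables}

\subsection{The billiard map and the twist condition}

We describe a Finsler metric by its figuratrices, the unit spheres of the dual norms. Geodesics are the projections of the characteristics of their union. Restricting the initial unit covector of a chord to $TM$ identifies the space of chords with an open disc bundle in $T^*M$. By the reflection law \cite[Lemma 2.1]{BHTZ}, the billiard map $T$ takes this restriction to the restriction of the final covector.

A map $(x,p)\mapsto(x',p')$ \emph{twists} at a point if $\partial x'/\partial p$ is invertible there. For $T$ this means that the ends of the chord are not conjugate. A table without conjugate points is called \emph{simple}, as in \cite{BI}.

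\begin{lemma}\label{lem:simple}
Consider a Finsler metric on a closed ball with quadratically convex boundary. Suppose that every geodesic reaches the boundary in both directions, and that $T$ twists everywhere. Then the ball is a simple table.
\end{lemma}

\begin{proof}
Each chord is a nondegenerate geodesic with fixed ends. Its Morse index is therefore constant on the connected space of chords, and it is zero for short chords. So there are no conjugate points. This persists in a slightly larger ball $X'$, whose added collar is foliated by convex hypersurfaces. For $q$ in the interior of $X'$, the map $\exp_q$ is a proper local diffeomorphism from its open star-shaped domain to the interior of $X'$. Hence it is a diffeomorphism. Thus geodesics are unique, depend smoothly on their ends, and minimize by the Gauss lemma. By convexity, those with both ends in the original ball do not enter the collar.
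\end{proof}

For a simple table, $T(x,p)=(x',p')$ if and only if $p=-\partial_1f(x,x')$ and $p'=\partial_2f(x,x')$. This identifies the critical set of $\Lambda$ with $\Fix T^r$, the cyclic shift with $T$, and the kernel of the Hessian of $\Lambda$ with $\ker(DT^r-1)$. We call a closed $T$-invariant submanifold $Z\subset\Fix T^r$ \emph{clean} if this kernel is its tangent space at every point. In other words, $Z$ is a Morse--Bott critical manifold. Its components may have different dimensions.

\subsection{Breaking up a clean manifold}

We use the following result \cite[Theorem 1]{BI}. Fix a simple table and a neighborhood of the diagonal of $M\times M$. Every sufficiently $C^\infty$-small perturbation of $f|_{M\times M}$ supported outside this neighborhood is the boundary distance function of a simple metric, which agrees with the original one near $M$.

\begin{lemma}\label{lem:break}
Let $Z$ be a clean manifold of a simple table, and let $h$ be a smooth $\Z_r$-invariant function on $Z$. There is a simple table for which the critical set of $\Lambda$ is obtained from the old one by replacing $Z$ with the critical set of $h$. If $h$ is Morse, the latter critical points of $\Lambda$ are nondegenerate.
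\end{lemma}

\begin{proof}
The map $e(x)=(x_1,x_2)$ is injective on the critical set and embeds $Z$. Let $\Pi$ be a tubular retraction onto $e(Z)\cong Z$. Take a function $g$ on $M\times M$ equal to $\frac1r h\circ\Pi$ near $e(Z)$, whose support misses the diagonal and the edges of all other $r$-periodic trajectories. For small $\epsilon>0$, realize $f+\epsilon g$ by a simple table. Its length function is $\Lambda+\epsilon\Gamma$, where $\Gamma|_Z=h$ and $|d\Gamma(z)|=O(|dh(z)|)$ for $z\in Z$.

Trajectories with no edge in the support of $g$ are unchanged. By compactness, the others approach $Z$ as $\epsilon\to0$. Use tubular coordinates $(z,\nu)$ around $Z$. The normal Hessian of $\Lambda$ is invertible and $\partial_z\Lambda=O(|\nu|^2)$. So at a critical point the normal and tangential equations give
\[
|\nu|=O(\epsilon|dh(z)|),\qquad
\epsilon|dh(z)|=O(|\nu|^2+\epsilon|\nu|)=O(\epsilon^2|dh(z)|).
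\]
Hence $dh(z)=0$ and $\nu=0$. Conversely, such points are critical. The Schur complement of the normal block of the Hessian there is $\epsilon\operatorname{Hess}h+O(\epsilon^2)$, which proves the last claim.
\end{proof}

\subsection{Rotating balls}\label{sec:rot}

Write points of $\R^d$ as $q=tx$ with $t\ge0$ and $x\in S^{d-1}$. For $0<c\le1$ consider the smooth Riemannian metric
\[
g_c=b(t)^2dt^2+t^2|dx|^2,\qquad b(t)=c+\frac{1-c}{1+t^2}.
\]
Its curvature is nonpositive, since $b\le1$ and $b'\le0$. Let $W$ be a skew-symmetric matrix with $\|W\|<1$. On the ball $t\le R$ take the Finsler metric with dual norm $|\xi|_{g_c}+\xi(Wq)/R$. This is a Zermelo deformation by a Killing field. Its geodesics are $e^{sW/R}q(s)$, where $q(s)$ is a unit speed $g_c$-geodesic, and it has no conjugate points because $g_c$ has none; see \cite{FM}. The function $t$ evolves as it does along $q(s)$. By Lemma \ref{lem:simple} we get a simple table. Denote its billiard map by $T_R$.

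Write $\xi=p_t\,dt+p\cdot dx$ with $p\perp x$, and put $K=p\cdot Wx$. The figuratrices are the ellipsoids
\begin{equation}\label{eq:H}
|p_t|=H(t,x,p),\qquad H=b(t)\sqrt{(1-K/R)^2-|p|^2/t^2}.
\end{equation}
Both $|p|$ and $K$ are conserved, and $\ell=|p|/(1-K/R)\in[0,R)$ is the least value of $t$ on the chord. The underlying $g_c$-chord sweeps an angle $\theta$ and has length $\tau$, where
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta(\ell)&=2\int_\ell^R\frac{b(t)\,\ell\,dt}{t\sqrt{t^2-\ell^2}}=2\arccos\frac{\ell}{R}-\ell\,m(\ell),\\
\tau(\ell)&=2\int_\ell^R\frac{b(t)\,t\,dt}{\sqrt{t^2-\ell^2}}=2c\sqrt{R^2-\ell^2}+m(\ell),
\end{aligned}
\qquad
m(\ell)=\frac{2(1-c)}{\sqrt{1+\ell^2}}\arctan\sqrt{\frac{R^2-\ell^2}{1+\ell^2}}.
\end{equation}
The substitution $t=\ell/\cos\psi$ shows that $\theta'<0$. Differentiating the integral for $\tau-\ell\theta$ gives $\tau'=\ell\theta'$.

For $p\ne0$ put $z=x-ip/|p|$. These vectors form the Stiefel manifold $V_2(\R^d)\subset\C^d$, and
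\begin{equation}\label{eq:TR}
T_R(\ell,z)=\big(\ell,\;e^{i\theta(\ell)}e^{\tau(\ell)W/R}z\big),\qquad
T_R(x,0)=\big({-e^{\tau(0)W/R}}x,0\big).
\end{equation}

Split $\R^d$ orthogonally into $\lfloor d/2\rfloor$ invariant planes of $W$ and, for odd $d$, an axis. In a plane where $W$ has speed $\omega$, one bounce rotates $x$ through $\theta+\omega\tau/R$ or through $2\pi-\theta+\omega\tau/R$, according to the direction of $p$. Since $|\omega|\ell<R$, both angles are strictly monotone in $\ell$. Together they run once through $(0,2\pi)$. So each plane carries exactly $r-1$ circles of $r$-periodic points, which we call \emph{planar circles}. The axis is an $r$-periodic trajectory when $r$ is even.

\begin{lemma}\label{lem:rot}
The set $\Fix T_R^r$ is a clean manifold. It has an invariant Morse function with exactly $\kappa(d,r)$ critical orbits: two on each planar circle, and the axis if $d$ is odd and $r$ is even.
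\end{lemma}

\begin{proof}
At a level $\ell>0$ the periodic points form the fixed set in $V_2(\R^d)$ of the unitary map $Y=\exp r(i\theta+\tau W/R)$. This set is a manifold, and its tangent vectors are those fixed by $Y$. By monotonicity of the eigenvalue phases, it is nonempty for only finitely many $\ell$. A vector $(\dot\ell,\dot z)$ in $\ker(DT_R^r-1)$ satisfies
\[
(Y-1)\dot z+r\theta'\dot\ell\,(i+\ell W/R)z=0.
\]
The Hermitian product with $z$ annihilates the first term, but not $(i+\ell W/R)z$. Thus $\dot\ell=0$ and $Y\dot z=\dot z$.

On the zero section the periodic points form the fixed sphere of $Y_0=(-e^{\tau(0)W/R})^r$. There
\[
DT_R^r(\dot x,\dot p)=\big(Y_0(\dot x+r\theta'(0)\dot p),\,Y_0\dot p\big).
\]
For a fixed vector, $\dot p$ lies in both the kernel and the image of $Y_0-1$. So $\dot p=0$ and $Y_0\dot x=\dot x$. This proves cleanness.

Let $W'$ rotate the chosen planes with distinct positive speeds. The function $p\cdot W'x/|p|$ on $V_2(\R^d)$ is the pullback of a generic height function on the Grassmannian of oriented planes. It is Morse--Bott, and its critical points are the frames lying in the chosen planes. The function $|W'x|^2$ on $S^{d-1}$ is Morse--Bott, with critical points in the chosen planes and on the axis. Both functions are invariant under the isometries \eqref{eq:TR}. Their restrictions to the fixed sets of $Y$ and $Y_0$ are therefore Morse--Bott and have no further critical points. On a planar circle $T_R$ is a rotation of finite order, so a small invariant perturbation leaves two nondegenerate critical orbits on it.
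\end{proof}

\subsection{Realizing large perturbations}\label{sec:large}

Now let $r$ be an odd prime. Write $\R^d=E\oplus E^\perp$ with $\dim E=2$. Take $c=5/(3r)$, and let $W$ rotate $E$ with speed $3\pi/10<1$ and vanish on $E^\perp$. Then $Q=e^{2cW}$ rotates $E$ through $\pi/r$.

As $R\to\infty$, the map $T_R$ converges in $C^\infty$ on compact subsets of $T^*S^{d-1}$ to the map $T_\infty$ that preserves $|p|$ and acts by
\begin{equation}\label{eq:Tinf}
z\mapsto e^{i\vartheta(|p|)}Qz,\qquad (x,0)\mapsto(-Qx,0),\qquad
\vartheta(L)=\pi-\frac{(1-c)\pi L}{\sqrt{1+L^2}}.
\end{equation}
The convergence includes the zero section, because $(\pi-\theta)/\ell$ and $\tau/R$ are smooth functions of $(\ell^2,1/R)$. We have $\vartheta'<0$ and $c\pi<\vartheta\le\pi$, so $T_\infty$ twists.

For a function $U$ on $T^*S^{d-1}$, let $\Phi_U$ be the time-one map of $\dot x=-\partial_pU$, $\dot p=\partial_xU$. For a function $V$ on $S^{d-1}$ this is $\Phi_V(x,p)=(x,p+dV(x))$. The point of the next statement is that it needs no bound on the second derivatives of $V$.

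\begin{proposition}\label{prop:real}
For every $C_0\ge1$ there are $C>0$ and a $C^\infty$-neighborhood $\mathcal N$ of zero, among the functions supported in $\{|p|\le C_0\}$, with the following property. Let $U\in\mathcal N$, let $V\in C^\infty(S^{d-1})$ satisfy $|dV|\le C_0$, and put $T_*=T_\infty\Phi_U\Phi_V$. Then
\begin{enumerate}
\item[\rm(1)] $\Fix T_*^r\subset\{|p|<C\}$;
\item[\rm(2)] there is a simple table whose billiard map equals $T_*$ on $\{|p|\le C\}$, and whose $r$-periodic set consists of $\Fix T_*^r$ and at most one clean circle.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the constants.} The matrix $(e^{ic\pi}Q)^r$ has eigenvalues $\pm e^{5\pi i/3}\ne1$. So there is $\epsilon_0>0$ such that no sequence $(z_j)_{j\in\Z_r}$ in $V_2(\R^d)$ satisfies $|z_{j+1}-e^{ic\pi}Qz_j|<\epsilon_0$ for all $j$.

By \eqref{eq:theta}, $(\theta,\tau/R)\to(c\pi,2c)$ when $\ell\to\infty$ and $\ell/R\to0$. Also, $\Phi_V$ changes $|p|$ by at most $C_0$, and $z$ by $O(C_0/|p|)$. Hence we can fix a large $C\ge4rC_0$ and a small $\delta\in(0,1/10)$, independent of $U$ and $V$, so that the following holds for large $R$:
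\begin{quote}
$(*)$ The map $T_*$ on $\{|p|\ge C/2\}$, and the map $T_R\Phi_V$ on $\{C/2\le|p|\le3\delta R\}$, act on $z$ as $e^{ic\pi}Q$ does, with error less than $\epsilon_0/2$.
\end{quote}
An $r$-periodic orbit of $T_*$ that meets $\{|p|\ge C\}$ stays in $\{|p|\ge C/2\}$. This proves (1).

\emph{Step 2: the map to be realized.} The symplectic maps $T_R^{-1}T_\infty$ tend to the identity on compact sets. Since $H^1(S^{d-1};\R)=0$, they have generating functions tending to zero. Cutting these off, we get maps $\Xi_R$ equal to $T_R^{-1}T_\infty$ on $\{|p|\le2C\}$. They are generated by Hamiltonians that are supported in $\{|p|\le3C\}$ and tend to zero in $C^\infty$.

Let $\zeta$ be a cutoff function equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Put
\[
\Theta_R=\Xi_R\Phi_U,\qquad \Psi_R=\Phi_{V(x)\zeta(|p|/R)},\qquad T=T_R\Theta_R\Psi_R.
\]
From now on $R$ is large, depending on $V$. Then $\Psi_R=\Phi_V$ on $\{|p|\le\delta R/2\}$, and so $T=T_*$ on $\{|p|\le C\}$.

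We claim that $T$ twists if $\mathcal N$ is small. The map $T_R\Theta_R$ twists, since it is $C^1$-close to $T_\infty$ on $\{|p|\le3C\}$ and equals $T_R$ elsewhere. The map $\Psi_R$ preserves fibers where $|p|\le\delta R/2$, and is the identity where $|p|\ge2\delta R$. In the remaining region use the variables $(x,p/R)$. In these variables $\Psi_R$ tends to the identity in $C^\infty$. The map $T_R$ tends to the billiard map of the rotating cone given by $b\equiv c$ and $R=1$, on a compact set of chords that avoid the apex. This limit twists, because the cone has nonpositive curvature. The claim follows.

\emph{Step 3: the metric.} On the inward half $p_t=-H$ of \eqref{eq:H}, the characteristics are the trajectories of the Hamiltonian $H$, with $t$ as time. Let $\phi_t$ be its flow from time $R$ to time $t$; it is defined on $\{\ell<t\}$. Suppose that $2t_0<R$ and that $\psi^s$, $0\le s\le1$, is an isotopy generated by Hamiltonians $k_s$ with compact support in $\{\ell<t_0\}$. Put $\beta(t)=\beta_0(t/t_0)$, where $\beta_0$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\phi_t\psi^{\beta(t)}$ is the flow of
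\[
\widetilde H=H+\beta'(t)\,k_{\beta(t)}\circ\phi_t^{-1}.
\]
The function $H$ is positive and has negative definite Hessian in $p$. If the same holds for $\widetilde H$, then replacing $p_t=-H$ by $p_t=-\widetilde H$ gives the figuratrices of a new Finsler metric. Its geodesics cross the modified region with $t$ decreasing, so none is trapped. Its billiard map is $T_R\psi^1$.

We make this modification in two disjoint shells. First insert $\Psi_R$, with $t_0=R/3$. In the variables $(t/R,x,p/R)$, both $H$ and $\phi_t$ converge in $C^\infty$ on the relevant compact set as $R\to\infty$. The difference $\widetilde H-H$ is $O(1/R)$ there, with all its derivatives. So the modification is allowed for large $R$.

Then insert $\Theta_R$, with $t_0=4C$. Here $H$ and $\phi_t$ converge in the original variables. Indeed, $\phi_t$ has the form \eqref{eq:TR}, with $2\int_\ell^R$ replaced by $\int_t^R$ in \eqref{eq:theta}. So this modification is allowed for large $R$ and for $U$ in a neighborhood $\mathcal N$ that does not depend on $V$. The resulting billiard map is $T$, and Lemma \ref{lem:simple} shows that we have a simple table.

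\emph{Step 4: the periodic points.} On $\{C/2\le|p|\le3\delta R\}$ the map $T$ changes $|p|$ by at most $2C_0$. Its action on $z$ differs from that of $T_R\Phi_V$ by $o(1)$ as $R\to\infty$. By $(*)$, no $r$-periodic orbit meets $\{C\le|p|\le2\delta R\}$, and no orbit can jump over this region. Below it, $T=T_*$.

Above it, $T=T_R$ and $\ell\ge\delta R$. Since $\theta(\delta R)\to2c\arccos\delta<2\pi/r$, we have $\theta<2\pi/r$ there. The angle $\alpha=3\pi\tau/(10R)$ lies in $(0,\theta)$, by the monotonicity noted in Section \ref{sec:rot}. Among the eigenvalue phases $\theta$ and $\theta\pm\alpha$ in \eqref{eq:TR}, the only possible multiple of $2\pi/r$ is therefore $\theta+\alpha=2\pi/r$. This gives at most one planar circle, which is clean by Lemma \ref{lem:rot}.
\end{proof}

\section{Merging periodic trajectories}\label{sec:merge}

We keep the notation of Section \ref{sec:large}. The matrix $Q^r$ is $-1$ on $E$ and $+1$ on $E^\perp$, and $r\vartheta$ ranges over $(5\pi/3,r\pi]$. For $2\le k\le r$ define $L_k$ by $\vartheta(L_k)=k\pi/r$; thus $L_r=0$. Put $E_k=E$ for odd $k$ and $E_k=E^\perp$ for even $k$. By \eqref{eq:Tinf}, the set $\Fix T_\infty^r$ is the union of the manifolds
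\[
Z_k=\{(x,p): x,p\in E_k,\ |p|=L_k\},\qquad 2\le k\le r.
\]
They are clean, by the computation in Lemma \ref{lem:rot} with $\tau/R$ constant.

Let $J=\{k:\dim E_k=2\}$. For $k\in J$ with $k<r$, the manifold $Z_k$ consists of two circles. A small perturbation would leave at least four periodic orbits near it, and we need only two.

\begin{proposition}\label{prop:merge}
There are $C_0$, $U$ and $V$ as in Proposition \ref{prop:real} such that $\Fix T_*^r$ consists of the clean manifolds $Z_k$ with $k\notin J$ and at most $2|J|$ further orbits.
\end{proposition}

We construct $U$ and $V$ in the next two subsections, and then count the orbits.

\subsection{Marked points and the small perturbation}

For $k\in J$ let $s$ be the angular coordinate on the circle $E_k\cap S^{d-1}$, and choose two \emph{marked points} $a_k^\pm$ on this circle. We require that the angle between any two marked points on the same circle is an irrational multiple of $\pi$.

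Let $a\in E_k$ be a marked point. By \eqref{eq:Tinf}, the point $T_\infty^r(a,p)$ lies over $a$ exactly when $|p|=L_{k'}$ for some $k'\equiv k\pmod2$. Write $\Sigma(a,k)=\{(a,p):|p|=L_k\}$. The $j$-th iterate of a point of $\Sigma(a,k)$ lies over
\[
x_j=Q^j\big(a\cos(jk\pi/r)+v\sin(jk\pi/r)\big),\qquad v=p/|p|,
\]
where the second term is absent if $k=r$. Suppose that $r\nmid j$. The cosine is nonzero because $r$ is odd, so $x_j\notin E_k^\perp$. Since $r$ is prime, $x_j\in E_k$ only if $p\in E_k$. In that case $x_j$ is obtained from $a$ by a nontrivial rotation of order $r$. In particular:
\begin{equation}\label{eq:once}
\text{the orbit of a point of $\Sigma(a,k)$ lies over a marked point only at times divisible by $r$.}
\end{equation}

For $k\in J$ take a $2\pi/r$-periodic function $\bar u_k(s)$ whose only critical points modulo $2\pi/r$ are $a_k^\pm$. The marked points are distinct modulo $2\pi/r$. So a partition of unity gives
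\[
\bar u_k(s)=\sum_{j\in\Z_r}u_k(s+2\pi j/r),
\]
where $u_k$ vanishes near $a+2\pi j/r$ for every marked $a\in E_k$ and $0<j<r$. Extend $u_k$ to the sphere so that near the circle it depends only on $s$. Choose its support so close to the circle that it misses all the points $x_j$, $0<j<r$, above. Let $\zeta_k$ be cutoffs with disjoint supports, with $\zeta_k=1$ near $L_k$ for $2\le k\le r$. Put
\[
U_0=\sum_{k\in J}\zeta_k(|p|)\,u_k(x).
\]

Consider the circle action that rotates the planes $E_k$, $k\in J$, with unit speed and fixes their common orthogonal complement. Lift it to $T^*S^{d-1}$. Let $\partial$ be its generator and $P$ its angular momentum. The action commutes with $T_\infty$, and $T_\infty$ preserves $P$.

Let $\mathcal S$ be the set of points $y$ such that $T_\infty^jy$ and $T_\infty^{j'}y$ lie over marked points for some $j\le0<j'<j+r$. If an orbit goes from $a$ to $a'$ in $n$ steps, then $\cos n\vartheta=Q^na\cdot a'$. So the closed set $\mathcal S$ lies on finitely many levels of $|p|$, and is compact. It meets each orbit of the circle action for only finitely many values of the angle, because marked points are not fixed by the action. By \eqref{eq:once}, it is disjoint from the iterates of all $\Sigma(a,k)$, and hence from $\Fix T_\infty^r$.

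Take a smooth function $\varphi\ge0$ with zero set $\mathcal S$. Its average $\bar\varphi$ over the circle action is positive. The function $1-\varphi/\bar\varphi$ has average zero, so it equals $\partial U_1$ for a smooth function $U_1$. Thus $\partial U_1=1$ on $\mathcal S$. Cut $U_1$ off outside a small neighborhood of $\mathcal S$, and add a large multiple of the result to $U_0$. We obtain a compactly supported function $\widehat U$ such that
\begin{itemize}
\item $\partial\widehat U>0$ on $\mathcal S$;
\item $\widehat U=U_0$ near $\Fix T_\infty^r$, and near $T_\infty^j\Sigma(a,k)$ for $0\le j<r$, $k\in J$ and marked $a\in E_k$.
\end{itemize}
We shall take $U=\mu\widehat U$ with $\mu>0$ small.

\subsection{The potential}

Fix $a=a_k^\pm$. Near $a$ use Fermi coordinates $(s,w)$ along the circle $E_k\cap S^{d-1}$, with $w\in E_k^\perp\cong\R^{d-2}$ and $a=(0,0)$. For each unit vector $n$, the curve $\rho\mapsto(s,\rho n)$ is a unit speed geodesic with covector $n\cdot dw$.

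Put $\eta=\mu^2$. Take a smooth even function $\chi$, supported in $[-\eta,\eta]$ and nonincreasing on $[0,\infty)$, such that
\[
\chi(0)=1,\qquad \chi(t)<1\ \text{ for }t\ne0,\qquad |t\chi'(t)|\le\eta.
\]
One can use $1-t^2$ times a slowly varying cutoff function of $\log|t|$. If $k<r$, define $\lambda(\rho)>0$ for small $\rho$ by
\[
r\vartheta(\lambda(\rho))=k\pi-2\rho,
\]
so that $\lambda(0)=L_k$. Near $a$ put
\[
V=S(w_1)\,\chi(|(s,w)|),\qquad S(\rho)=2\int_0^\rho\lambda.
\]
Do this at all $a_k^\pm$ with $k<r$, and let $V=0$ elsewhere. Since $S(w_1)=O(|w|)$, the term of $dV$ containing $\chi'$ is $O(\eta)$. Therefore $|dV|$ is bounded as $\mu\to0$, and $\partial V=O(\mu^2)$.

\begin{lemma}\label{lem:local}
Let $a=a_k^\pm$. There is a neighborhood of $\Sigma(a,k)$ in which, for all small $\mu$, the map $\Phi_{\mu u_k+V}T_\infty^r$ has at most one fixed point.
\end{lemma}

\begin{proof}
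Near $\Sigma(a,k)$ write $r\vartheta(|p|)=k\pi+\sigma$, with $\sigma$ small. Then $T_\infty^r$ is the motion by the signed distance $\sigma$ along the geodesic with direction $p$, followed by the reflection $(-1)^kQ^r\colon(s,w)\mapsto(s,-w)$. A fixed point $(x,p)$ satisfies
\begin{equation}\label{eq:fix}
T_\infty^r(x,p)=(x,p'),\qquad p-p'=\mu u_k'(s)\,ds+dV.
\end{equation}

Suppose first that $w=0$. Then $\sigma=0$, so $|p|=L_k$ and $p-p'=2p_w\cdot dw$. Since $V$ vanishes on $\{w=0\}$, we get $u_k'(s)=0$, and hence $s=0$. Now $2p_w=\nabla_wV=2L_ke_1$. Together with $|p|=L_k$, this forces $p=L_k\,dw_1$.

Suppose now that $w\ne0$. Then $p\ne0$, and $p$ is tangent to the short geodesic from $(s,w)$ to $(s,-w)$. Thus $p=|p|\,n\cdot dw$ and $w=\rho n$, for a unit vector $n$ and a real $\rho\ne0$. Moreover, $\sigma=-2\rho$ and $p'=-p$. If $k=r$, this contradicts \eqref{eq:fix}, since $V=0$ near $a$. If $k<r$, then $|p|=\lambda(\rho)$, and \eqref{eq:fix} gives
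\[
2\lambda(\rho)\,n=2\lambda(w_1)\chi\,e_1+\frac{S(w_1)\,\rho\,\chi'}{|(s,w)|}\,n.
\]
The last coefficient is $O(\eta)$, while $\lambda$ is bounded away from zero. Hence $n=e_1$ and $w_1=\rho$. But then the last coefficient is nonpositive and $\chi<1$, a contradiction.
\end{proof}

Without $V$ there would be two fixed points over $a$ when $k<r$, namely $p=\pm L_k\,ds$. The slope of $V$ is chosen to move them along $\Sigma(a,k)$ until they meet.

\subsection{Proof of Proposition \ref{prop:merge}}

Choose $C_0$ so that $\widehat U$ is supported in $\{|p|\le C_0\}$ and $|dV|\le C_0$ for all small $\mu$. Then Proposition \ref{prop:real} applies to $U=\mu\widehat U$ and $V$ for all small $\mu$. Near each $Z_k$ with $k\notin J$ we have $T_*=T_\infty$, so these manifolds remain clean.

Take any sequence $\mu\to0$, and an $r$-periodic orbit of $T_*$ for each $\mu$. Record its points just after $\Phi_V$ is applied, so that $y_{j+1}=\Phi_VT_\infty\Phi_{\mu\widehat U}(y_j)$ for $j\in\Z_r$. These points are bounded, by Proposition \ref{prop:real}(1). Pass to a subsequence along which $y_j\to\bar y_j$. The points $\bar y_{j+1}$ and $T_\infty\bar y_j$ have the same base point, and they are equal unless this base point is marked.

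The total change of $P$ around the orbit is zero. It also equals $\mu\sum_j\partial\widehat U(y_j)+O(\mu^2)$. Therefore
\begin{equation}\label{eq:balance}
\sum_{j\in\Z_r}\partial\widehat U(\bar y_j)=0.
\end{equation}
We distinguish three cases, by the number of indices $j$ for which $\bar y_j$ lies over a marked point.

\emph{At least two.} Then every $\bar y_j$ is in $\mathcal S$, contrary to \eqref{eq:balance}.

\emph{None.} Then $(\bar y_j)$ is an orbit in some $Z_k$. If $k\in J$, then \eqref{eq:balance} reads $\bar u_k'(s)=0$, and the orbit does pass over $a_k^+$ or $a_k^-$. So $k\notin J$. Since $Z_k$ is clean and $T_*=T_\infty$ near it, the orbit $(y_j)$ eventually lies in $Z_k$.

\emph{Exactly one.} Say that $\bar y_0$ lies over $a$. Then $\bar y_0\in\Sigma(a,k)$ for some $k\in J$, and \eqref{eq:balance} reads $\bar u_k'(a)=0$. So $a=a_k^\pm$. For small $\mu$, both $\widehat U$ and $V$ vanish near $\bar y_1,\dots,\bar y_{r-1}$, while $\widehat U=u_k(s)$ near $\bar y_0$. Hence $\Phi_{\mu u_k}(y_0)$ is the fixed point of Lemma \ref{lem:local}.

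Thus, for all small $\mu$, every $r$-periodic orbit either lies in some $Z_k$ with $k\notin J$, or is the single orbit that Lemma \ref{lem:local} allows at one of the $2|J|$ marked points. \qed

\subsection{Periods divisible by four}

For composite periods, multiple trajectories can absorb other ones. Our example uses the equivariance of the Hopf map, a classical reason why the Borsuk--Ulam theorem fails for $\Z_4$; see \cite{Crabb} for background.

\begin{lemma}\label{lem:hopf}
Let $\Z_4$ act on $S^5\subset\C^2\oplus\C$ by $(w,u)\mapsto(iw,-u)$. There is a smooth invariant function on $S^5$ with exactly five critical orbits.
\end{lemma}

\begin{proof}
Identify $\C^2$ with the quaternions, with $i$ acting on the left. The Hopf map $w\mapsto\bar wjw\in\R^3$ changes sign under $w\mapsto iw$. So the map
\[
\Pi\colon S^5\to\RP^4=\mathbb P(\R^3\oplus\C),\qquad \Pi(w,u)=[\bar wjw:u],
\]
is smooth and invariant. Where $w\ne0$ it is a submersion, with values outside the line $\RP^1=\mathbb P(\C)$. Where $w=0$ the image of its differential is the tangent space of this line. The fibers over the line are single orbits. It suffices to find a function on $\RP^4$ whose critical points all lie on the line, and whose restriction to the line has exactly five critical points.

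The function $\varphi=\sum_{k=0}^4k\,y_k^2/|y|^2$ has five nondegenerate critical points. Its regular levels $(S^k\times S^{3-k})/\pm$ are connected, and for $k=1$ they contain a loop that is not contractible in $\RP^4$. Draw short straight arcs through the minimum and the maximum. At each saddle choose Morse coordinates with $\varphi=k-\xi_1^2+\xi_2^2\pm\cdots$, and draw the short arc $(t,t+t^2,0,0)$. Along it, $\varphi=k+2t^3+t^4$.

Join these arcs by arcs transverse to the levels. We get a loop that ascends from the minimum through the three saddles to the maximum, and then descends directly. The restriction of $\varphi$ to it has five critical points. Using the levels with $k=1$ we make the loop noncontractible, and by general position we make it embedded. Homotopic embedded circles in a $4$-manifold are ambient isotopic. So a diffeomorphism of $\RP^4$ takes the line to this loop, and we pull $\varphi$ back by it.
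\end{proof}

\section{Homology of cyclic configuration spaces}\label{sec:top}

Let $r\ge3$ be arbitrary. By \cite[Proposition 2.3]{BHTZ}, the space $\GG(M,r)$ contains a compact invariant manifold with boundary with the following properties. Its inclusion is an equivariant homotopy equivalence. Its interior contains all critical points of $\Lambda$. Finally, $d\Lambda$ is positive on inward vectors at the critical points of the restriction of $\Lambda$ to the boundary. Consequently $\Lambda$ has an invariant gradient-like field pointing inward. So Morse and Lusternik--Schnirelmann theories apply to $-\Lambda$ as on a closed manifold. All indices below are those of $-\Lambda$.

Let $\gamma$ be the cyclic shift, and put
\[
n=(r-1)(d-2)+1,\qquad \varepsilon=(-1)^{d(r-1)},\qquad
I=\{l(d-2): 1\le l\le r-2,\ (-1)^{ld}=\varepsilon\}.
\]
The sets $\{0\}$, $\{n\}$ and $\{j,j+1\}$ for $j\in I$ are pairwise disjoint, and
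\begin{equation}\label{eq:kappa}
\kappa(d,r)=n+1+2|I|.
\end{equation}

\begin{theorem}\label{thm:index}
For a generic table let $m_j$ be the number of critical $\Z_r$-orbits of index $j$.
\begin{enumerate}
\item[\rm(1)] We have $m_j\ge1$ for $0\le j\le n$.
\item[\rm(2)] If $r$ is a prime power, then $m_j\ge2$ and $m_{j+1}\ge2$ for $j\in I$.
\item[\rm(3)] If $d$ and $r$ are odd, then $\sum_jm_j\ge(r-1)(d-1)$.
\end{enumerate}
\end{theorem}

For composite $r$ the action is not free, so we do not pass to the quotient. We use the trace of $\gamma$ on ordinary homology instead.

\subsection{The action of the cyclic shift}

Most of the Betti numbers below appear in \cite{FT1,FT2,Farber}. We derive them from the round ball, following Babenko \cite{Babenko}, because we need all periods and the action of $\gamma$.

\begin{lemma}\label{lem:hom}
The rational Poincar\'e polynomial of $\GG(S^{d-1},r)$ is
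\[
1+t^n+\sum_{j\in I}(t^j+t^{j+1}),
\]
and $\gamma$ acts as $\varepsilon$ in positive degrees. Over $\F_2$ the polynomial is $(1+t^{d-1})\sum_{l=0}^{r-2}t^{l(d-2)}$, and $\gamma$ acts trivially if $r$ is odd.
\end{lemma}

\begin{proof}
In the round ball, the critical manifolds $O_k$, $1\le k\le r/2$, consist of the regular plane polygons with central angle $2\pi k/r$. They are clean by Lemma \ref{lem:rot}, and the value of $-\Lambda$ decreases with $k$. For even $r$, the minimum set is $O_{r/2}=S^{d-1}$. On it $\gamma$ is the antipodal map, of degree $\varepsilon$.

For $k<r/2$ we have $O_k=V_2(\R^d)$. The Hessian is nonnegative on variations within the plane of the polygon. On variations $(\nu_j)$ normal to the plane it is a positive multiple of
\[
\sum_j\big(\nu_j\cdot\nu_{j+1}-\cos(2\pi k/r)|\nu_j|^2\big),
\]
and there are no mixed terms. So the negative bundle is the normal space of the plane, tensored with the real span of the Fourier modes strictly between $k$ and $r-k$. It is orientable, of rank $\iota_k=(r-2k-1)(d-2)$. The shift acts on $O_k$ by rotating the frame, which is isotopic to the identity. On the span of the modes it has determinant $(-1)^{r-1}$. Hence it acts as $\varepsilon$ on the relative homology contributed by $O_k$.

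The homology of $V_2(\R^d)$ has generators in degrees $0$, $d-2$, $d-1$ and $2d-3$. The middle two are absent when $d$ is odd and the field is $\Q$. Adding the contributions gives the stated polynomials, provided that $-\Lambda$ is perfect. The statements about $\gamma$ then follow from semisimplicity.

To prove perfection, note that $\GG(S^1,r)$ is homotopy equivalent to a disjoint union of $r-1$ circles. It is the fixed set of an involution of $\GG(S^{d-1},r)$, and for even $d$ also of a circle action. By the Smith and Borel inequalities \cite[Chapter III]{Bredon}, the total Betti number is at least $2(r-1)$ over $\F_2$, and for even $d$ also over $\Q$. This equals the sum of the contributions.

It remains to treat odd $d$ over $\Q$. The sublevel set below $O_k$ has no homology above degree $\iota_k+1$. So the class of degree $\iota_k+2d-3$ has zero boundary. The class of degree $\iota_k$ is represented by a negative disc in the subspace where $x_1$ is fixed. On that subspace $-\Lambda$ is a perfect Morse--Bott function with the same indices $\iota_k$, by \cite[Section 3]{Farber}. So this class has zero boundary too.
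\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}

Use coefficients in $\Q$, or in $\F_2$ when $r$ is odd. Let $H_j$ be the homology of $\GG(M,r)$. Let $C_j$ be the sum of the local homology groups of the critical points of index $j$. The exact sequences of the sublevel sets split as sequences of $\Z_r$-modules. Hence there are modules $B_j$, with $B_{-1}=0$, such that
\begin{equation}\label{eq:morse}
C_j\cong H_j\oplus B_j\oplus B_{j-1}.
\end{equation}
Each critical orbit contributes a summand of $C_j$ induced from a one-dimensional representation of its stabilizer.

First work over $\Q$. The shift fixes no point of $\GG(M,r)$, so its trace on $C_j$ is zero. We have $(-1)^j=\varepsilon$ for $j\in I$. By \eqref{eq:morse} and Lemma \ref{lem:hom}, for $0\le j<n$,
\[
(-1)^{j+1}\tr(\gamma|B_j)=\sum_{i\le j}(-1)^i\tr(\gamma|H_i)=
\begin{cases}2,&j\in I,\\ 1,&j\notin I.\end{cases}
\]
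So $B_j\ne0$ for $0\le j<n$. Since $B_j$ embeds in both $C_j$ and $C_{j+1}$, this proves (1).

Let $r$ be a power of a prime $q$. The irreducible rational representations of $\Z_r$ are the cyclotomic fields of orders $1,q,q^2,\dots,r$. The traces of $\gamma$ on them are $1,-1,0,\dots,0$. The summand of a single orbit is a quotient of $\Q[\Z_r]$, so it contains each of them at most once. None of its submodules has trace $\pm2$. This proves (2).

Finally, let $d$ and $r$ be odd, and work over $\F_2$. Take invariants in \eqref{eq:morse}. Each orbit contributes one dimension, so
\[
m_j=\dim H_j+q_j+q_{j-1},\qquad q_j=\dim B_j^{\Z_r}.
\]
Consider the degrees $j=l(d-2)+2i$ with $0\le l\le r-2$ and $1\le i\le(d-3)/2$. In these degrees $H_j=0$, so (1) gives $q_j+q_{j-1}\ge1$. The pairs $\{j-1,j\}$ are disjoint. Therefore
\[
\sum_jm_j=2(r-1)+2\sum_jq_j\ge2(r-1)+(r-1)(d-3)=(r-1)(d-1),
\]
which is (3). \qed

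\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}{\rm(A)}]
By \cite[Theorem 3.2]{BHTZ}, or by Karasev's index computation \cite{Karasev}, the category of $\GG(S^{d-1},r)/\Z_r$ is at least $(r-1)(d-2)+1$. This is in the normalization in which a point has category zero. The number of critical points exceeds this category, so $N_F(M,r)\ge(r-1)(d-2)+2$ for every table.

For the converse, apply Proposition \ref{prop:real} to the data of Proposition \ref{prop:merge}. We obtain a simple table. Its $r$-periodic set consists of at most $2|J|$ orbits, the clean manifolds $Z_k$ with $k\notin J$, and at most one clean circle.

A closed connected manifold of dimension $m$ has a smooth function with at most $m+1$ critical points \cite{Takens}. Take such functions on the quotients of the clean components by the free action of $\Z_r$, and apply Lemma \ref{lem:break}. The circle leaves at most two orbits. The rest of the count depends on $d$.
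\begin{itemize}
\item If $d=3$, then $|J|=(r-1)/2$ and the $Z_k$ with $k\notin J$ are empty. We get at most $(r-1)+2$ orbits.
\item If $d=4$, then $J$ contains all $r-1$ indices. We get at most $2(r-1)+2$ orbits.
\item If $d\ge5$, then $|J|=(r-1)/2$. Each of the other $(r-1)/2$ manifolds $Z_k\cong V_2(\R^{d-2})$ is connected, of dimension $2d-7$. We get at most $(r-1)+(r-1)(d-3)+2$ orbits.
\end{itemize}
In each case the total is $(r-1)(d-2)+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(B)}]
The lower bounds follow from Theorem \ref{thm:index} and \eqref{eq:kappa}. For all $d$ and $r$, Lemmas \ref{lem:rot} and \ref{lem:break}, applied to any rotating ball, give a generic table with $N_F(M,r)=\kappa(d,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(C)}]
Use a rotating ball with $c=R=1$, so that $\tau=2\sin(\theta/2)$. For $1\le j\le\lfloor d/6\rfloor$ choose $\theta_j$ near $3\pi/4$, and put $\tau_j=2\sin(\theta_j/2)$. For each $j$ let $W$ rotate three planes with the speeds
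\[
\frac{\pi/2-\theta_j}{\tau_j},\qquad \frac{\pi/2-\theta_j}{\tau_j},\qquad \frac{\pi-\theta_j}{\tau_j}.
\]
Take all these planes mutually orthogonal, and let $W$ vanish on their orthogonal complement. Then $\|W\|<1$.

At the level $\theta=\theta_j$, the matrix in \eqref{eq:TR} has the eigenvalues $i,i,-1$ on three complex lines, one from each plane of the $j$-th triple. The phases of its other eigenvalues are nonconstant analytic functions of $(\theta_1,\theta_2,\dots)$. For a generic choice of the angles, none of those eigenvalues is an $r$-th root of unity.

The three lines span a subspace on which $z\cdot z=0$. So the whole sphere $|z|^2=2$ in this subspace lies in $V_2(\R^d)$. Since $4$ divides $r$, it is a component of $\Fix T_R^r$, with the action of Lemma \ref{lem:hopf}. It contains three planar circles, so the function of Lemma \ref{lem:rot} has six critical orbits on it. On each of these $\lfloor d/6\rfloor$ spheres replace that function by the one from Lemma \ref{lem:hopf}. Lemma \ref{lem:break} now gives a table with $\kappa(d,r)-\lfloor d/6\rfloor$ orbits.

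By \eqref{eq:kappa}, the number $\kappa(d,r)$ exceeds $(r-1)(d-2)+2$ by at most $2r-4$. This is less than $\lfloor d/6\rfloor$ when $d\ge12r$. For $(d,r)=(19,4)$ the table has $52$ orbits, while $(r-1)(d-2)+2=53$.
\end{proof}

\end{document}
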